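\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Hmu}{H^1_\mu}
\newcommand{\F}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A direct proof of existence and uniqueness of ground states
for a doubly nonlinear Schr\"odinger equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Boni and Dovetta on ground states
at fixed mass for the one--dimensional Schr\"odinger equation with a focusing
point nonlinearity, alone or together with a focusing power.

Completing a square bounds the energy of every function from below in terms of
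its mass and its maximum, with equality only on an explicit family of profiles.
The mass of these profiles is an integral whose integrand is visibly monotone
in their height. These two facts give existence, uniqueness and the critical
masses in the subcritical, single critical and doubly critical regimes. The
proof uses only one--variable calculus.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{nls}
i\partial_t\psi=-\partial_{xx}^2\psi-|\psi|^{p-2}\psi-|\psi|^{q-2}\delta_0\psi
\qquad\text{on }\R,
\end{equation}
where one focusing power acts on the whole line and another acts at a single
point.

Terms of the second kind model thin nonlinear layers and impurities
\cite{JPS,MA}. When only the point term is present, the Cauchy problem was
studied in \cite{AT} and blow--up in \cite{HL}. The ground states of
\eqref{nls} at fixed mass were determined by Boni and Dovetta \cite{BD}. The
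analysis has since been extended to star graphs \cite{ABD}, to more general
metric graphs \cite{BD2} and to a defocusing standard nonlinearity
\cite{BBDT}.

Our purpose is to reprove all five theorems of \cite{BD} by one elementary
argument. The energy of \eqref{nls} and its purely pointwise counterpart are
\[
F_{p,q}(u):=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p-\frac1q|u(0)|^q,
\qquad
D_q(u):=\frac12\|u'\|_2^2-\frac1q|u(0)|^q .
\]
For $\mu>0$ let $\Hmu:=\{u\in H^1(\R;\mathbb C):\|u\|_2^2=\mu\}$, and write
$\F_{p,q}(\mu)$ and $\DD_q(\mu)$ for the infima of the two functionals on
$\Hmu$. A \emph{ground state at mass $\mu$} is a function in $\Hmu$ attaining
the infimum. The first two statements concern $D_q$.

\begin{thm}\label{D1}
Let $2<q<4$ and $\mu>0$. Then $-\infty<\DD_q(\mu)<0$, and the unique ground
state at mass $\mu$, up to a constant phase, is
\begin{equation}\label{chi}
\chi_q(x)=\Big(\frac\mu2\Big)^{\frac1{4-q}}
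\exp\Big(-\frac12\Big(\frac\mu2\Big)^{\frac{q-2}{4-q}}|x|\Big).
\end{equation}
\end{thm}

\begin{thm}\label{D2}
One has $\DD_4(\mu)=0$ for $\mu\le2$ and $\DD_4(\mu)=-\infty$ for $\mu>2$.
Ground states exist if and only if $\mu=2$. Up to a constant phase, they are
the functions $\sqrt{2\lambda}\,e^{-\lambda|x|}$, $\lambda>0$.
\end{thm}

Thus $q=4$ is critical for the point term, just as $p=6$ is for the standard
one. The main results describe $F_{p,q}$ according to whether none, one or both
of the powers are critical.

\begin{thm}[Doubly subcritical regime]\label{F1}
Let $2<p<6$, $2<q<4$ and $\mu>0$. Then $-\infty<\F_{p,q}(\mu)<0$, and there is
a positive ground state at mass $\mu$. It is the only ground state up to a
constant phase.
\end{thm}

\begin{thm}[Single critical regime]\label{F2}
Assume one of the following:
\begin{itemize}
\item[(i)] $p=6$, $2<q<4$ and $\mu_c:=\frac{\sqrt3}2\pi$;
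\item[(ii)] $2<p<6$, $q=4$ and $\mu_c:=2$.
\end{itemize}
If $\mu<\mu_c$, the conclusions of Theorem \ref{F1} hold. If $\mu\ge\mu_c$,
then $\F_{p,q}(\mu)=-\infty$, so that there is no ground state.
\end{thm}

When both powers are critical, the threshold is smaller than either value of
$\mu_c$.

\begin{thm}[Doubly critical regime]\label{F3}
Let
\[
\mu^*:=\sqrt3\,\Big(\frac\pi2-\arcsin\sqrt{\frac37}\,\Big).
\]
Then $\F_{6,4}(\mu)=0$ for $\mu\le\mu^*$ and $\F_{6,4}(\mu)=-\infty$ for
$\mu>\mu^*$. Ground states exist if and only if $\mu=\mu^*$.
\end{thm}

In \cite{BD}, existence rests on Gagliardo--Nirenberg inequalities (with sharp
constants in the critical cases), symmetric rearrangement and compactness.
Uniqueness is a separate argument: solutions of the Euler--Lagrange equation
are classified as pieces of solitons, and their mass is shown to increase with
the frequency by implicit differentiation and the study of an auxiliary
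function. The doubly critical case needs a further compactness argument.

None of these steps is needed below. We label the candidates $\varphi_a$ by
their height $a=\varphi_a(0)$, denote their frequency by $\omega(a)$ and their
mass by $M(a)$, and prove that
\begin{equation}\label{intro}
F_{p,q}(u)\ \ge\ \frac12\int_0^{\|u\|_\infty}\big(M(b)-\mu\big)\,\omega'(b)\,db
\qquad\text{for all }u\in\Hmu,
\end{equation}
with equality exactly when $u$ is one of the candidates, up to a phase. Both
$\omega$ and $M$ are monotone by inspection. Hence the right--hand side is
smallest when $M(\|u\|_\infty)=\mu$, which gives existence and uniqueness
together.

The ingredients have well--known antecedents. Estimating $\|u'\|_2$ through the
variation of a function of $u$ on the two sides of a maximum point goes back to
Sz.-Nagy \cite{N}; the form used here is the completion of the square of
Bogomol'nyi \cite{B} and Modica--Mortola \cite{MM}. For standard
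nonlinearities, Garrisi and Georgiev \cite[Section 3]{GG} prove monotonicity of
the mass by writing it as an integral over the values of the solution, rescaled
by its maximum, as we do in Lemma \ref{mass}; they obtain existence by
concentration--compactness. Formula \eqref{slope} is the usual one for the
derivative of the action along a branch of standing waves \cite{GSS}, and the
trial functions in Section \ref{sec:single} are those of \cite{BD}. The step
that we have not seen elsewhere is to complete the square at a frequency
determined by the maximum of the competitor $u$. This is what produces
\eqref{intro}. No result from these papers is used in the proofs.

\medskip
Section \ref{sec:prelim} contains the whole argument for both functionals. The
later sections evaluate it in each regime: Section \ref{sec:D} for $D_q$, and
Sections \ref{sec:sub}, \ref{sec:single} and \ref{sec:double} for Theorems
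\ref{F1}, \ref{F2} and \ref{F3}.

\medskip\noindent\textit{Notation.} The norm of $L^r(\R)$ is $\|\cdot\|_r$. For
$\lambda>0$ we set $u_\lambda(x):=\sqrt\lambda\,u(\lambda x)$, a function with
the same mass as $u$.

\section{Preliminaries and a lower bound for the energy}\label{sec:prelim}

Let $2<p\le6$, $2<q\le4$ and
\[
J(u):=\frac12\|u'\|_2^2-\frac\alpha p\|u\|_p^p-\frac1q|u(0)|^q,
\qquad \JJ(\mu):=\inf_{\Hmu}J .
\]
The choice $\alpha=1$ gives $F_{p,q}$. The choice $\alpha=0$ gives $D_q$, and
in that case we fix $p=6$ by convention. For $a>0$ and $0\le s\le a$ define
\[
\omega(a):=\frac14a^{2q-4}+\frac{2\alpha}pa^{p-2},
\qquad
W_a(s):=s\sqrt{\omega(a)-\frac{2\alpha}ps^{p-2}} .
\]
Then $\omega(0^+)=0$, $\omega'>0$, the function $W_a$ is Lipschitz on $[0,a]$,
and
\begin{equation}\label{W}
\tfrac12a^{q-2}s\le W_a(s)\le\sqrt{\omega(a)}\,s,
\qquad 2W_a(a)=a^{q-1}.
\end{equation}
Let $\varphi_a:\R\to[0,a]$ be the unique solution of
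\begin{equation}\label{ode}
\varphi'=-\sgn(x)\,W_a(\varphi)\quad(x\ne0),\qquad\varphi(0)=a .
\end{equation}
By \eqref{W}, it is positive, even and exponentially decreasing in $|x|$, and
it belongs to $H^1(\R)$. Its mass is denoted by $M(a):=\|\varphi_a\|_2^2$.

\begin{remark}
To see where these definitions come from, note that \eqref{ode} is the first
integral of the stationary equation
$\varphi''+\alpha\varphi^{p-1}=\omega(a)\varphi$ on $\R\setminus\{0\}$. The
value $\omega(a)$ is the one for which
$\varphi'(0^-)-\varphi'(0^+)=\varphi(0)^{q-1}$.
\end{remark}

\begin{lem}\label{mass}
For every $a>0$,
\begin{equation}\label{M}
M(a)=2\int_0^a\frac{s^2\,ds}{W_a(s)}
=2\int_0^1\Big[a^{2q-8}+\frac{8\alpha}p\,a^{p-6}\big(1-t^{\frac p2-1}\big)
\Big]^{-\frac12}dt .
\end{equation}
If $(p,q)=(6,4)$, then $M$ is constant. Otherwise $M$ is continuous and
strictly increasing, and $M(0^+)=0$.
\end{lem}

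\begin{proof}
Substitute first $s=\varphi_a(x)$ on $(0,+\infty)$, and then $s=a\sqrt t$. For
$(p,q)=(6,4)$ the bracket does not depend on $a$. Otherwise, for each
$t\in(0,1)$, it is strictly decreasing in $a$ and tends to $+\infty$ as
$a\to0^+$. Since it is at least $a^{2q-8}$, dominated convergence gives the
continuity and the limit.
\end{proof}

We write $\overline\mu:=\lim_{a\to+\infty}M(a)\in(0,+\infty]$. By monotone
convergence, this limit may be taken inside the last integral in \eqref{M}.

\begin{prop}\label{key}
Let $u\in\Hmu$ and $a:=\|u\|_\infty$. Then
\[
J(u)\ \ge\ \Phi_\mu(a):=\frac12\int_0^a\big(M(b)-\mu\big)\,\omega'(b)\,db,
\]
and equality holds if and only if $u=e^{i\theta}\varphi_a$ for some
$\theta\in\R$.
\end{prop}

\begin{proof}
Suppose first that $u\ge0$. Being continuous and vanishing at infinity, $u$
has a maximum point $x_0$. The function $W_a(u)u'\in L^1(\R)$ is the derivative
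of $x\mapsto\int_0^{u(x)}W_a(s)\,ds$, and therefore
\[
\int_\R\sgn(x-x_0)\,W_a(u)\,u'\,dx=-2\int_0^aW_a(s)\,ds .
\]
Moreover $W_a(u)^2=\omega(a)u^2-\frac{2\alpha}pu^p$. Expanding the square
below, we obtain the identity
\begin{equation}\label{square}
J(u)=\Psi(a)-\frac\mu2\,\omega(a)
+\frac12\int_\R\big(u'+\sgn(x-x_0)W_a(u)\big)^2dx+\frac{a^q-u(0)^q}q,
\end{equation}
where $\Psi(a):=2\int_0^aW_a(s)\,ds-a^q/q$.

The radicand in $W_a(s)$ is positive for $0\le s\le a$, so Leibniz' rule
applies, with $\partial_aW_a(s)=\omega'(a)s^2/(2W_a(s))$. By \eqref{W} and
\eqref{M},
\begin{equation}\label{slope}
\Psi'(a)=2W_a(a)-a^{q-1}+\omega'(a)\int_0^a\frac{s^2\,ds}{W_a(s)}
=\frac12\,\omega'(a)M(a).
\end{equation}
As $\Psi(0^+)=\omega(0^+)=0$, this gives
$\Psi(a)-\frac\mu2\omega(a)=\Phi_\mu(a)$. The last two terms in \eqref{square}
are non--negative, which proves the inequality. Equality requires $u(0)=a$. In
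that case we may take $x_0=0$, and equality holds precisely when $u$ solves
\eqref{ode}, that is, when $u=\varphi_a$.

For complex $u$, the pointwise bound $\big||u|'\big|\le|u'|$ yields
$J(u)\ge J(|u|)\ge\Phi_\mu(a)$. If both are equalities, then $u=z\varphi_a$
with $z\in H^1_{\rm loc}$ and $|z|=1$. Since
$|u'|^2=(\varphi_a')^2+\varphi_a^2|z'|^2$, the equality $J(u)=J(|u|)$ forces
$z$ to be constant. Conversely, a constant phase does not change $J$.
\end{proof}

It remains to minimize the function $\Phi_\mu$ of one variable.

\begin{cor}\label{cor}
\begin{itemize}
\item[(a)] Let $(p,q)\ne(6,4)$ and $0<\mu<\overline\mu$. Then
$-\infty<\JJ(\mu)<0$. Up to a constant phase, the unique ground state at mass
$\mu$ is $\varphi_{a_\mu}$, where $a_\mu$ is the only solution of $M(a)=\mu$.
\item[(b)] Let $(p,q)=(6,4)$. Then $\JJ(\mu)=0$ for $\mu\le\overline\mu$ and
$\JJ(\mu)=-\infty$ for $\mu>\overline\mu$. Ground states exist if and only if
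$\mu=\overline\mu$, and they are the functions $e^{i\theta}\varphi_a$, with
$a>0$ and $\theta\in\R$.
\end{itemize}
\end{cor}

\begin{proof}
(a) By Lemma \ref{mass}, $a_\mu$ exists and is unique, and
$\Phi_\mu'=\frac12(M-\mu)\omega'$ is negative on $(0,a_\mu)$ and positive on
$(a_\mu,+\infty)$. So $a_\mu$ is the only minimum point of $\Phi_\mu$, and
$\Phi_\mu(a_\mu)<0$. For every $u\in\Hmu$, Proposition \ref{key} gives
\[
J(u)\ge\Phi_\mu(\|u\|_\infty)\ge\Phi_\mu(a_\mu)=J(\varphi_{a_\mu}),
\]
with equality throughout only for $u=e^{i\theta}\varphi_{a_\mu}$.

(b) Now $M\equiv\overline\mu$, and Proposition \ref{key} reads
\begin{equation}\label{crit}
J(u)\ge\tfrac12(\overline\mu-\mu)\,\omega(\|u\|_\infty),\qquad u\in\Hmu .
\end{equation}
Together with the case of equality, this settles $\mu=\overline\mu$. For the
other masses we use $J(u_\lambda)=\lambda^2J(u)$. If $\mu<\overline\mu$, then
$J>0$ on $\Hmu$ by \eqref{crit}, while $J(u_\lambda)\to0$ as $\lambda\to0$.
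Thus the infimum is $0$ and is not attained. If $\mu>\overline\mu$, the
function $u=\sqrt{\mu/\overline\mu}\,\varphi_1\in\Hmu$ satisfies
$J(u)<(\mu/\overline\mu)J(\varphi_1)=0$, because $p,q>2$. Hence
$J(u_\lambda)\to-\infty$ as $\lambda\to+\infty$.
\end{proof}

\section{The point nonlinearity alone: the functional $D_q$}\label{sec:D}

For $\alpha=0$ we have $W_a(s)=\frac12a^{q-2}s$, so that
\[
\varphi_a(x)=a\exp\big(-\tfrac12a^{q-2}|x|\big),\qquad M(a)=2a^{4-q}.
\]

\begin{proof}[Proof of Theorems \ref{D1} and \ref{D2}]
If $q<4$, then $\overline\mu=+\infty$ and Corollary \ref{cor}(a) applies with
$a_\mu=(\mu/2)^{1/(4-q)}$. If $q=4$, then $\overline\mu=2$ and Corollary
\ref{cor}(b) applies, with $\lambda=a^2/2$.
\end{proof}

\begin{remark}
Formula \eqref{chi} corrects a misprint in the exponents of the formula for
$\chi_q$ in the arXiv version of \cite[Theorem 1.1]{BD}. The two expressions
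agree for $q=3$.
\end{remark}

\section{The functional $F_{p,q}$: two subcritical powers}\label{sec:sub}

From now on $\alpha=1$.

\begin{proof}[Proof of Theorem \ref{F1}]
For $p<6$ and $q<4$, the bracket in \eqref{M} tends to $0$ as $a\to+\infty$.
Hence $\overline\mu=+\infty$, and Corollary \ref{cor}(a) applies to every
$\mu>0$.
\end{proof}

\section{The functional $F_{p,q}$: one critical power}\label{sec:single}

\begin{proof}[Proof of Theorem \ref{F2}]
Letting $a\to+\infty$ in \eqref{M}, we find
\[
\overline\mu=2\int_0^1\Big[\frac43(1-t^2)\Big]^{-\frac12}dt=\frac{\sqrt3}2\pi
\quad\text{in case (i)},\qquad\overline\mu=2\quad\text{in case (ii)}.
\]
So $\overline\mu=\mu_c$, and Corollary \ref{cor}(a) covers all $\mu<\mu_c$.

Let $\mu\ge\mu_c$. In case (i) take $u(x)=\sqrt{\mu/(\pi\cosh x)}$. From
$\int_\R(\cosh x)^{-1}dx=\pi$ and $\int_\R(\cosh x)^{-3}dx=\pi/2$ we get
$u\in\Hmu$ and
\[
F_{6,q}(u_\lambda)=\frac{\lambda^2\mu}{16}\Big(1-\frac{4\mu^2}{3\pi^2}\Big)
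-\frac1q\Big(\frac{\lambda\mu}\pi\Big)^{\frac q2}.
\]
In case (ii) take $u(x)=\sqrt\mu\,e^{-|x|}\in\Hmu$, for which
\[
F_{p,4}(u_\lambda)=\frac{\lambda^2\mu}4(2-\mu)
-\frac2{p^2}\,\mu^{\frac p2}\lambda^{\frac p2-1}.
\]
In both formulas the first term is non--positive and the second tends to
$-\infty$ as $\lambda\to+\infty$.
\end{proof}

\section{The functional $F_{6,4}$}\label{sec:double}

\begin{proof}[Proof of Theorem \ref{F3}]
By \eqref{M},
\[
\overline\mu=2\int_0^1\Big[\frac73-\frac43t^2\Big]^{-\frac12}dt
=\sqrt3\,\arcsin\sqrt{\frac47}=\mu^*,
\]
and the theorem is Corollary \ref{cor}(b).
\end{proof}

\begin{remark}
Here $\omega(a)=\frac7{12}a^4$, so \eqref{crit} gives the quantitative bound
\[
F_{6,4}(u)\ge\frac7{24}\big(\mu^*-\|u\|_2^2\big)\|u\|_\infty^4
\qquad\text{for all }u\in H^1(\R).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABD} R. Adami, F. Boni, S. Dovetta, \emph{Competing nonlinearities in
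NLS equations as source of threshold phenomena on star graphs}, J. Funct. Anal.
283 (2022), 109483; arXiv:2009.06424.

\bibitem{AT} R. Adami, A. Teta, \emph{A class of nonlinear Schr\"odinger
equations with concentrated nonlinearity}, J. Funct. Anal. 180 (2001),
148--175.

\bibitem{BBDT} D. Barbera, F. Boni, S. Dovetta, L. Tentarelli, \emph{Normalized
solutions of one-dimensional defocusing NLS equations with nonlinear point
interactions}, arXiv:2503.21700.

\bibitem{B} E. B. Bogomol'nyi, \emph{The stability of classical solutions},
Sov. J. Nucl. Phys. 24 (1976), 449--454.

\bibitem{BD} F. Boni, S. Dovetta, \emph{Prescribed mass ground states for a
doubly nonlinear Schr\"odinger equation in dimension one}, J. Math. Anal. Appl.
496 (2021), 124797; arXiv:1907.07926.

\bibitem{BD2} F. Boni, S. Dovetta, \emph{Doubly nonlinear Schr\"odinger ground
states on metric graphs}, Nonlinearity 35 (2022), 3283--3323.

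\bibitem{GG} D. Garrisi, V. Georgiev, \emph{Orbital stability and uniqueness of
the ground state for NLS in dimension one}, arXiv:1605.09095.

\bibitem{GSS} M. Grillakis, J. Shatah, W. Strauss, \emph{Stability theory of
solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987),
160--197.

\bibitem{HL} J. Holmer, C. Liu, \emph{Blow-up for the 1D nonlinear
Schr\"odinger equation with point nonlinearity I: Basic theory},
arXiv:1510.03491.

\bibitem{JPS} G. Jona-Lasinio, C. Presilla, J. Sj\"ostrand, \emph{On
Schr\"odinger equations with concentrated nonlinearities}, Ann. Physics 240
(1995), 1--21.

\bibitem{MA} B. A. Malomed, M. Ya. Azbel, \emph{Modulational instability of a
wave scattered by a nonlinear center}, Phys. Rev. B 47 (1993), 10402--10406.

\bibitem{MM} L. Modica, S. Mortola, \emph{Un esempio di
$\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.

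\bibitem{N} B. Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer
Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) 10 (1941), 64--74.

\end{thebibliography}
\end{document}
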